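\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{K\"ahler manifolds homeomorphic to Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rigidity of Bott manifolds among all compact K\"ahler manifolds, with no torus action assumed. We prove that a compact K\"ahler manifold homeomorphic to a $\Q$-trivial Bott manifold is an iterated $\CP^1$-bundle over a point or over an even-dimensional manifold of general type. We also prove that a compact K\"ahler manifold with the integral cohomology ring of a $\Z/2$-trivial Bott manifold is an iterated $\CP^1$-bundle over a manifold with nef canonical class. In both cases the rationally connected manifolds, and in particular all K\"ahler deformations of the Bott manifold, are iterated $\CP^1$-bundles over a point.
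\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\CP^1$-tower} over a projective manifold $Z$ is a sequence
\begin{equation}\label{eqn:tower}
X=X_r\longrightarrow X_{r-1}\longrightarrow\cdots\longrightarrow X_0=Z \qquad (r\geq 0)
\end{equation}
in which each $X_j$ is the projectivization of a holomorphic vector bundle of rank two over $X_{j-1}$. If $Z$ is a point and all the vector bundles are sums of line bundles, then $X$ is a \emph{Bott manifold}. A Bott manifold of complex dimension $n$ is called \emph{$\Q$-trivial}, or \emph{$\Z/2$-trivial}, if its cohomology ring with those coefficients is isomorphic to that of $(\CP^1)^n$.

Choi and Masuda \cite{CM} classified $\Q$-trivial Bott manifolds by partitions, and showed that every isomorphism between their cohomology rings comes from a diffeomorphism. The same rigidity was obtained for $\Z/2$-trivial Bott manifolds in \cite{CMM} and for all Bott manifolds in \cite{CHJ}. It does not extend to arbitrary toric manifolds \cite{FGIL}, although a toric Fano manifold is determined among toric Fano manifolds by its cohomology ring and Todd class \cite{Cho}.

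All these results compare two manifolds that are already known to be toric. Here we ask whether the topology alone forces the tower \eqref{eqn:tower} to exist.

\begin{theorem}\label{theo:Q}
Let $X$ be a compact K\"ahler manifold whose integral cohomology ring is isomorphic to that of a $\Q$-trivial Bott manifold, and whose rational Pontrjagin classes vanish in positive degrees. Then $X$ is a $\CP^1$-tower over a projective manifold $Z$ which is either a point or of general type and even complex dimension.

In particular, this holds for every compact K\"ahler manifold homeomorphic to a $\Q$-trivial Bott manifold.
\end{theorem}

\begin{theorem}\label{theo:Z2}
Let $X$ be a compact K\"ahler manifold whose integral cohomology ring is isomorphic to that of a $\Z/2$-trivial Bott manifold. Then $X$ is a $\CP^1$-tower over a projective manifold $Z$ whose canonical class is nef, where $Z$ may be a point.
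\end{theorem}

Thus in either case $X$ is rationally connected if and only if it is a $\CP^1$-tower over a point. If the dimension of $X$ in Theorem~\ref{theo:Q} is odd, then $X$ is always a $\CP^1$-bundle.

The model for these statements is the theorem of Hirzebruch--Kodaira and Yau on $\CP^n$ \cite{HK,Yau}. In dimension two they follow from the classification of surfaces. Whether the second alternative of Theorem~\ref{theo:Q} occurs for a simply connected surface is a classical question of Hirzebruch, which we do not address. The closest earlier results that we know concern projective bundles over $\CP^1$ \cite{Br}, rationally elliptic K\"ahler manifolds of dimension at most three \cite{AB}, and $\CP^1$-bundles over $\CP^2$ \cite{LP}. As in \cite{LP}, we use the cohomology ring to restrict the extremal contractions of Mori theory. In the $\Q$-trivial case the main point is that the whole minimal model program stays inside an explicit class of smooth varieties.

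One would like such a theorem for every Bott manifold. We do not obtain it, and the obstacle is described at the end of the paper.

The paper is arranged as follows. Section~\ref{sect:coh} contains the facts on cohomology rings that we need, and Section~\ref{sect:mori} those on extremal contractions. Theorem~\ref{theo:Z2} is proved in Section~\ref{sect:Z2} and Theorem~\ref{theo:Q} in Section~\ref{sect:Q}. Section~\ref{sect:def} treats deformations and shows that the toric assumption cannot be removed from the rigidity theorem of \cite{CM}.

Cohomology has integer coefficients unless others are shown, manifolds are connected, and dimensions of varieties are complex dimensions.

\section{Cohomology of Bott manifolds}\label{sect:coh}

The cohomology ring and the characteristic classes of an $n$-dimensional Bott manifold $B$ have the form
\begin{gather}
H^*(B)=\Z[x_1,\dots,x_n]/(x_j^2-\alpha_jx_j\mid 1\le j\le n),\label{eqn:ring}\\
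c_1(B)=\pm\sum_j(2x_j-\alpha_j),\qquad p(B)=\prod_j(1+\alpha_j^2),\label{eqn:classes}
\end{gather}
where $\alpha_j$ is an integral combination of $x_1,\dots,x_{j-1}$ and the sign depends on conventions; see \cite{CM,CMM}.

\begin{lemma}\label{lemm:hodge}
If a compact K\"ahler manifold $X$ has the cohomology ring of a Bott manifold, then $X$ is projective and $H^2(X)=\Pic(X)$.
\end{lemma}

\begin{proof}
The Hodge decomposition defines an action of the circle on $H^*(X;\R)$ by graded ring automorphisms, where $t$ acts on $H^{p,q}$ by $t^{p-q}$. We show by induction on $n$ that every circle action on the ring \eqref{eqn:ring} with real coefficients is trivial.

Let $u=ax_j+v$ with $a\neq0$, where $v$ involves only $x_1,\dots,x_{j-1}$. Then $u^2=(a^2\alpha_j+2av)x_j+v^2$, so $u^2=0$ forces $v=-a\alpha_j/2$. Hence the square zero elements of degree two form finitely many lines, one of which is $\R x_1$. The circle is compact and connected, so it fixes $x_1$. The quotient ring by $(x_1)$ again has the form \eqref{eqn:ring}, and the circle acts trivially on it by induction. By complete reducibility it acts trivially on $H^2$, which generates the ring.

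Therefore $H^{2,0}(X)=0$. Since $H^1(X)=0$ as well, the lemma follows from Kodaira's embedding theorem and the exponential sequence.
\end{proof}

We call an $n$-dimensional projective manifold $X$ \emph{quadratic} if $H^2(X)=\Pic(X)$, the ring $H^*(X)$ is torsion free, and
\[
H^*(X)\cong\Z[x_1,\dots,x_n]/(q_1,\dots,q_n)
\]
with $\deg x_j=2$ and with quadratic forms $q_1,\dots,q_n$. The manifolds in Theorems~\ref{theo:Q} and~\ref{theo:Z2} are quadratic by Lemma~\ref{lemm:hodge}.

By a \emph{$\CP^r$-fibration} we mean a smooth morphism of projective manifolds all of whose fibers are $\CP^r$.

\begin{lemma}\label{lemm:base}
Let $X$ be quadratic and let $\pi\colon X\to Y$ be a $\CP^1$-fibration. Then $X$ is the projectivization of a holomorphic vector bundle of rank two over $Y$, and $Y$ is quadratic. Moreover, $\pi^*H^*(Y)$ is an additive direct summand of $H^*(X)$, and it is the subring generated by the classes in $H^2(X)$ of degree zero on the fibers.
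\end{lemma}

\begin{proof}
Topologically $X$ is the sphere bundle of an oriented real vector bundle $V$ of rank three. By the Gysin sequence, the classes of fiber degree zero form the subgroup $\pi^*H^2(Y)$. The first Chern class $\eta$ of the tangent bundle along the fibers has fiber degree two, and $\eta^2=\pi^*p_1(V)$.

Suppose that no class has fiber degree one. Then $H^2(X)=\Z\eta\oplus\pi^*H^2(Y)$, so every product of $n$ classes in $H^2(X)$ has the form $\eta\cdot\pi^*w$. Such a product has even degree. This is impossible because $H^{2n}(X)$ is spanned by these products. Hence there is a line bundle $x$ of fiber degree one, and $X$ is the projectivization of the dual of $\pi_*x$. The Leray--Hirsch theorem gives
\begin{equation}\label{eqn:LH}
H^*(X)=H^*(Y)\oplus x\,H^*(Y).
\end{equation}

Choose the generators so that $x_1,\dots,x_{n-1}$ is a basis of $H^2(Y)$ and $x_n=x$. Write $q_i=a_ix^2+\ell_ix+r_i$, where $\ell_i$ and $r_i$ do not involve $x$. No prime $p$ divides all the $a_i$, since otherwise $H^*(X)$ would surject onto $(\Z/p)[x]$. After an invertible integral change of the $q_i$ we may therefore assume that $a_n=1$ and $a_i=0$ for $i<n$.

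For $i<n$, \eqref{eqn:LH} now shows that $\ell_i=0$ and that $r_i$ vanishes in $H^*(Y)$. So $H^*(X)=A\oplus xA$ with
\[
A=\Z[x_1,\dots,x_{n-1}]/(r_1,\dots,r_{n-1}).
\]
Comparing with \eqref{eqn:LH}, we find that $A\to H^*(Y)$ is an isomorphism. Finally $H^2(Y)=\Pic(Y)$, because $\pi^*$ is an injective morphism of Hodge structures and $H^1(Y)=0$.
\end{proof}

We shall also use the following observation. If the cohomology ring of a closed manifold is torsion free and generated in degree two, then the Cartan formula determines the Steenrod squares from the ring. By Wu's formula, the ring then determines the class $w_2$. For a complex manifold, $w_2$ is the mod $2$ reduction of the canonical class.

\section{Extremal contractions}\label{sect:mori}

Let $W$ be an $n$-dimensional projective manifold whose canonical class $K_W$ is not nef. By the cone and contraction theorems \cite[Theorem 3.7]{KM}, there are a curve class $\gamma$ with $K_W\cdot\gamma<0$ and a morphism $\varphi\colon W\to Y$ with connected fibers onto a normal projective variety, which contracts exactly the curves whose classes are proportional to $\gamma$. We call $\varphi$ an \emph{extremal contraction}. It has the following properties.

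\begin{enumerate}
\item[(M1)] The group $\varphi^*\Pic(Y)$ is the subgroup $\gamma^\perp$ of classes vanishing on $\gamma$. A line bundle which is positive on $\gamma$ is $\varphi$-ample. Either $\dim Y<n$ (\emph{fiber type}), or $\varphi$ is birational and its exceptional locus is a prime divisor (\emph{divisorial}) or has codimension at least two (\emph{small}). See \cite[2.5, 3.7]{KM}.
\item[(M2)] If $F$ is a nontrivial fiber and $E$ is the exceptional locus, then $\dim F+\dim E\geq n$. This is the Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wi}.
\item[(M3)] If all fibers have dimension at most one, then $Y$ is smooth, and $\varphi$ is a conic bundle or the blow-up of a smooth subvariety of codimension two. See \cite{An} and \cite[Theorem 1.2]{Wi}.
\item[(M4)] If $n=4$ and $\varphi$ is small, then its exceptional locus is a disjoint union of copies of $\CP^2$ with normal bundle $\cO(-1)^{\oplus2}$. See \cite[Theorem 1.1]{Ka}.
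\item[(M5)] Suppose that all fibers have dimension $r$, and that an ample line bundle on $W$ restricts to $\cO(1)$ on a general fiber $\CP^r$. Then $Y$ is smooth and $W$ is the projectivization of a vector bundle over $Y$. See \cite[Lemma 2.12]{Fuj}.
\end{enumerate}

In (M3), a nontrivial fiber of the blow-up, and any line in a singular conic, is a curve $C$ with $K_W\cdot C=-1$. So if $K_W$ has even degree on every contracted curve, then $\varphi$ in (M3) is a $\CP^1$-fibration. Conversely, every $\CP^r$-fibration with $r\ge1$ is an extremal contraction of fiber type.

\section{$\Z/2$-trivial Bott manifolds}\label{sect:Z2}

\begin{lemma}\label{lemm:fiber}
The fibers of an extremal contraction of a quadratic manifold have dimension at most one.
\end{lemma}

\begin{proof}
Choose $x\in H^2(X)$ with $x\cdot\gamma>0$. The quadratic forms $q_i$ have no common zero other than the origin, so one of them is nonzero at $\gamma$. Over $\Q$ it gives a relation $x^2=x\ell+r$, where $\ell\in\gamma^\perp$ and $r$ is a quadratic expression in elements of $\gamma^\perp$. If $S$ is a surface in a fiber, then by (M1) the right side vanishes on $S$, whereas $x^2\cdot S>0$. So there is no such surface.
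\end{proof}

Call a quadratic manifold $X$ \emph{even} if $u^2\in2H^4(X)$ for all $u\in H^2(X)$. The manifold in Theorem~\ref{theo:Z2} is even, because all squares vanish in $H^4((\CP^1)^n;\Z/2)$. The theorem is therefore a special case of the following one.

\begin{theorem}
An even quadratic manifold is a $\CP^1$-tower over an even quadratic manifold with nef canonical class.
\end{theorem}

\begin{proof}
We use induction on the dimension. There is nothing to prove if $K_X$ is nef, so let $\varphi\colon X\to Y$ be an extremal contraction.

Since $X$ is even, $Sq^2$ vanishes on $H^*(X;\Z/2)$. Hence $w_2(X)=0$, and $K_X$ has even degree on every curve. By Lemma~\ref{lemm:fiber} and (M3), $\varphi$ is a $\CP^1$-fibration. By Lemma~\ref{lemm:base}, it is the projectivization of a vector bundle and $Y$ is quadratic. Moreover $Y$ is even, because $H^*(Y)$ is a direct summand of $H^*(X)$. The induction assumption applies to $Y$.
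\end{proof}

\section{$\Q$-trivial Bott manifolds}\label{sect:Q}

Let $\cH_m$ be the $m$-dimensional Bott manifold with $\alpha_j=x_1$ for all $j>1$. For a partition $\mu=(\mu_1,\dots,\mu_s)$, put $\cH_\mu=\cH_{\mu_1}\times\dots\times\cH_{\mu_s}$. By \cite[Theorem 4.1]{CM}, every $\Q$-trivial Bott manifold is diffeomorphic to some $\cH_\mu$. We have $p(\cH_\mu)=1$ by \eqref{eqn:classes}. So the last sentence of Theorem~\ref{theo:Q} follows from Novikov's theorem on the topological invariance of rational Pontrjagin classes.

In $H^2(\cH_m)$ put $z_1=x_1$ and $z_j=2x_j-x_1$ for $j>1$. Then $H^*(\cH_m)$ is the subring of $\Q[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2)$ generated by the lattice
\begin{equation}\label{eqn:lattice}
H^2(\cH_m)=\Big\{\sum_j c_jz_j \;\Big|\; c_j\in\tfrac12\Z,\ \sum_jc_j\in\Z\Big\}.
\end{equation}
This description is unchanged by permutations and sign changes of the $z_j$. By \eqref{eqn:classes}, $w_2(\cH_m)$ is the reduction of $2z_1+z_2+\dots+z_m$.

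The surface $\cH_2$ can be blown down to $\CP^2$, so we have to work in a larger class. Let $\cC$ be the class of projective manifolds $W$ with $H^2(W)=\Pic(W)$ such that
\begin{equation}\label{eqn:C}
H^*(W)\cong H^*(\cH_\mu)\otimes\Z[h_1,\dots,h_k]/(h_1^3,\dots,h_k^3),\qquad
p_1(W)=3\sum_{i=1}^k h_i^2
\end{equation}
for some $\mu$ and some $k\geq0$.

The classes $z_j$ of one factor $\cH_{\mu_i}$ are said to form a \emph{block}. We list all the $z_j$ and $h_i$ as $u_1,\dots,u_\rho$. We put $m_i=1$ if $u_i$ is one of the $z$'s, and $m_i=2$ if it is one of the $h$'s. Then
\[
H^*(W;\Q)=\Q[u_1,\dots,u_\rho]/(u_i^{m_i+1}\mid 1\le i\le\rho),
\]
and for $n=\dim W$ there is a constant $\kappa\neq0$ with
\begin{equation}\label{eqn:vol}
V(c):=\int_W\Big(\sum_ic_iu_i\Big)^n=\kappa\prod_ic_i^{m_i}.
\end{equation}

Let $\varphi\colon W\to Y$ be an extremal contraction of $W\in\cC$. If $u_i\cdot\gamma\neq0$, then $u_i$ or $-u_i$ is ample on the fibers, so
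\begin{equation}\label{eqn:dim}
\dim F\leq m_i\le 2\quad\text{for every fiber $F$.}
\end{equation}

\begin{lemma}\label{lemm:small}
The contraction $\varphi$ is not small.
\end{lemma}

\begin{proof}
Suppose that it is. By (M2) and \eqref{eqn:dim}, the exceptional locus has dimension $n-2$ and all nontrivial fibers have dimension two. So $n\geq4$, and the image of the exceptional locus has dimension $n-4$.

Let $S\subset W$ be the preimage of the intersection of $n-4$ general very ample divisors on $Y$. It is a smooth fourfold. The map $\varphi|_S$ is birational onto its image, and its exceptional locus is nonempty of dimension two. By adjunction $-K_S$ is relatively ample. The contracted curves therefore span a face of the cone of curves of $S$ on which $K_S$ is negative, and an extremal ray of this face has a small contraction.

By (M4), $S$ contains a plane $\Pi\cong\CP^2$ with normal bundle $\cO(-1)^{\oplus2}$, and $\varphi(\Pi)$ is a point. The normal bundle of $S$ in $W$ is pulled back from $Y$, so it is trivial on $\Pi$. Hence
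\[
p_1(W)\cdot\Pi=3+1+1=5.
\]
This contradicts \eqref{eqn:C}, by which $p_1(W)$ is divisible by $3$.
\end{proof}

\begin{proposition}\label{prop:div}
Suppose that $\varphi$ is divisorial with exceptional divisor $E$. Then there is a block $\{z_1,z_2\}$ of size two such that, after sign changes, $E=(z_1-z_2)/2$. The variety $Y$ is smooth and belongs to $\cC$. Its cohomology ring is obtained from \eqref{eqn:C} by replacing this factor $H^*(\cH_2)$ with $\Z[H]/(H^3)$, where $H=(z_1+z_2)/2$. The map $\varphi$ is the blow-up of a smooth irreducible subvariety $N\subset Y$ of codimension two with $[N]=H^2$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent
\textbf{Step 1.} \emph{There is a contracted curve $C$ with $E\cdot C=-1$.}

Let $L$ be the pullback of a very ample class on $Y$. Since $L^n>0$, all coordinates of $L$ are nonzero by \eqref{eqn:vol}. The ring $H^*(W;\Q)$ is that of a product of projective spaces, and after sign changes $L$ corresponds to a K\"ahler class of that product. So $L$ has the hard Lefschetz property, and $E\cdot L^{n-2}\neq0$. This means that $\dim\varphi(E)=n-2$.

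The intersection of $n-2$ general members of $|L|$ is a smooth surface $S$, on which $E$ cuts a nonempty reduced curve contracted by $\varphi$. Each component $C$ of this curve has $C^2<0$ and $K_S\cdot C<0$, so it is a $(-1)$-curve. The components are disjoint because their intersection matrix is negative definite. Hence $E\cdot C=-1$.

\smallskip\noindent
\textbf{Step 2.} \emph{The class of $E$.}

Write $E=\sum_i e_iu_i$ and $g_i=u_i\cdot C\in\Z$. Every class $D\in\gamma^\perp$ is pulled back from $Y$, so $E\cdot D^{n-1}=0$. In other words, the derivative of $V$ in the direction $E$ vanishes on the hyperplane $\sum_i g_ic_i=0$. No coordinate $c_i$ vanishes identically on this hyperplane, since it contains $L$. Dividing by $V$, we get
\begin{equation}\label{eqn:frac}
\sum_i\frac{m_ie_i}{c_i}=0\qquad\text{on the hyperplane }\sum_ig_ic_i=0.
\end{equation}

Reciprocals of pairwise nonproportional linear forms are linearly independent. Two coordinates $c_i,c_j$ are proportional on the hyperplane only if $g_i$ and $g_j$ are the only nonzero $g$'s. As $E\neq0$, this must happen for one pair, say $\{1,2\}$. Then \eqref{eqn:frac} and Step 1 give
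\[
e_i=0\ \ (i>2),\qquad m_1e_1g_1=m_2e_2g_2,\qquad e_1g_1+e_2g_2=-1.
\]

If $m_1\neq m_2$, then $\{e_1g_1,e_2g_2\}=\{-\frac13,-\frac23\}$. This is impossible because $e_i\in\frac12\Z$. Hence $e_1g_1=e_2g_2=-\frac12$, which forces $e_1,e_2\in\{\pm\frac12\}$ and $g_1,g_2\in\{\pm1\}$.

An integral class has integral $h$-coordinates, and its coordinates in each block have integral sum. So $u_1$ and $u_2$ belong to one block, and we call them $z_1$ and $z_2$. If this block had a third member $z_3$, then the integral class $(z_1+z_3)/2$ would have degree $\pm\frac12$ on $C$. Thus the block has size two. After sign changes we have
\begin{equation}\label{eqn:HE}
E=\tfrac12(z_1-z_2),\quad H:=\tfrac12(z_1+z_2)\in\gamma^\perp,\quad HE=0,\quad E^2=-H^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{The variety $Y$.}

Since $g_1\neq0$ and $m_1=1$, the fibers have dimension at most one by \eqref{eqn:dim}. By (M3), $\varphi$ is the blow-up of a smooth subvariety $N$ of codimension two in the smooth variety $Y$. It is irreducible because $E$ is.

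Write $H^*(W)=H^*(\cH_2)\otimes R$, where the first factor is that of our block. The ring $H^*(\cH_2)$ has the basis $1,H,E,H^2$, so
\[
H^*(W)=A\oplus E\cdot R,\qquad A=\Z[H]/(H^3)\otimes R.
\]
The ring $A$ is generated by $\gamma^\perp$, so $A\subset\varphi^*H^*(Y)$. The projection formula and $\varphi_*E=0$ show that $\varphi_*$ kills $E\cdot R$. But $\varphi_*$ is injective on $\varphi^*H^*(Y)$. Therefore $H^*(Y)\cong A$, and $[N]=-\varphi_*(E^2)=H^2$ by \eqref{eqn:HE}.

Omitting $\varphi^*$, the Chern classes of the blow-up are
\[
c_1(W)=c_1(Y)-E,\qquad c_2(W)=c_2(Y)+[N]-c_1(Y)E;
\]
see \cite[Example 15.4.3]{Ful}. Hence
\[
p_1(W)=p_1(Y)+E^2-2[N]=p_1(Y)-3H^2.
\]
So $Y$ satisfies \eqref{eqn:C} with $h_{k+1}=H$. Finally, $H^2(Y)=\gamma^\perp=\Pic(Y)$ by (M1).
\end{proof}

\begin{proposition}\label{prop:fib}
Suppose that $\varphi$ is of fiber type. Then there is exactly one $i$ with $u_i\cdot\gamma\neq0$, and $\varphi$ is a $\CP^{m_i}$-fibration. If $m_i=2$, then it is the projectivization of a vector bundle, and $u_i$ has degree $\pm1$ on a line in a fiber.
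\end{proposition}

\begin{proof}
The polynomial $V$ vanishes on $\gamma^\perp$. By \eqref{eqn:vol}, $\gamma^\perp$ is a coordinate hyperplane $c_i=0$. The subring generated by $\gamma^\perp$ has top degree $2(n-m_i)$, so $\dim Y=n-m_i$ by (M1). Together with \eqref{eqn:dim}, this shows that all fibers have dimension $m_i$.

Suppose that $m_i=1$, and let $C$ be a contracted curve. By the remark at the end of Section~\ref{sect:coh}, $w_2(W)$ is the reduction of the sum of the $h$'s and of the classes $2z_1+z_2+\cdots$ of the blocks. If the block of $u_i$ has size one, this gives at once that $K_W\cdot C$ is even. If the block has another member $z$, then $(u_i+z)/2$ is integral and $z\cdot C=0$. So $u_i\cdot C$ is even, and again $K_W\cdot C$ is even. By (M3), $\varphi$ is a $\CP^1$-fibration.

Suppose that $m_i=2$, and choose the sign of $u_i$ so that it is $\varphi$-ample. A general fiber $F$ is a del Pezzo surface with trivial normal bundle. Put $d=u_i^2\cdot F>0$. The other $h$'s vanish on $F$, so \eqref{eqn:C} and the signature theorem give
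\[
3\operatorname{sign}(F)=p_1(W)\cdot F=3d.
\]
The signature of a rational surface is $2-b_2$. Hence $b_2(F)=1$ and $d=1$, that is, $F\cong\CP^2$ and $u_i|_F=\cO(1)$. We add to $u_i$ the pullback of a sufficiently ample class on $Y$ and apply (M5).
\end{proof}

\begin{lemma}\label{lemm:lift}
Let $\varphi\colon W\to Y$ be as in Proposition~\ref{prop:div}. If $Y$ has an extremal contraction of fiber type, then so does $W$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fib}, the contraction of $Y$ is a $\CP^r$-fibration $\pi\colon Y\to T$, and exactly one of the generators $u$ of $H^*(Y;\Q)$ is nontrivial on its fibers. Put $t=\dim T=n-r$. We distinguish two cases.

\smallskip\noindent
\textbf{Case 1.} The case where $u\neq\pm H$.

Then $H$ is pulled back from $T$, and so is $[N]=H^2$. For an ample class $D$ on $T$ we get $[N]\cdot\pi^*D^{t-1}=0$, so $\dim\pi(N)\leq t-2$. Since $\dim N=t-2+r$, it follows that $N=\pi^{-1}(\pi(N))$. As $\pi$ and $N$ are smooth, $\pi(N)$ is smooth. Blowing up commutes with flat base change, so $W$ is a $\CP^r$-fibration over the blow-up of $T$ along $\pi(N)$.

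\smallskip\noindent
\textbf{Case 2.} The case where $u=\pm H$.

Then $r=2$. We have $H\cdot[N]=H^3=0$. For an ample class $D$ on $Y$, this gives
\[
(H|_N)\cdot D^{\dim N-1}=0,\qquad (H|_N)^2\cdot D^{\dim N-2}=0
\]
whenever the exponents are nonnegative. By the Hodge index theorem, $H|_N$ is numerically trivial. Hence $N$ contains no curve lying in a fiber of $\pi$.

So $N\to T$ is finite, and its degree is $H^2\cdot\CP^2=1$. Thus $N$ is a section of $\pi$. Write $Y$ as the space of lines in a vector bundle $\mathcal E$ of rank three, so that $N$ corresponds to a line subbundle $\mathcal L$. Fiberwise projection from $N$ makes $W$ a $\CP^1$-fibration over the projectivization of $\mathcal E/\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Q}]
By Lemma~\ref{lemm:hodge} and \cite[Theorem 4.1]{CM}, $X$ is quadratic and belongs to $\cC$ with $k=0$.

Suppose first that $X$ has an extremal contraction $\pi\colon X\to Y$ of fiber type. By Proposition~\ref{prop:fib} and Lemma~\ref{lemm:base}, $X$ is the projectivization of a rank two bundle over $Y$. The ring $H^*(Y)$ is generated by the sublattice of $H^2(X)$ on which the coordinate of one class $z$ vanishes. By \eqref{eqn:lattice}, $H^*(Y)\cong H^*(\cH_\nu)$, where $\nu$ is obtained from $\mu$ by lowering one part by one.

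Write the first Chern class of the tangent bundle along the fibers as $\eta=az+v$, with $a\neq0$ and $v\in H^2(Y;\Q)$. The class $\eta^2=2azv+v^2$ is pulled back from $Y$, so $v=0$ and $\eta^2=0$. Therefore $\pi^*p(Y)=p(X)=1$, and $Y$ satisfies the assumption of the theorem.

Repeating this, we write $X$ as a $\CP^1$-tower over a manifold $Z$ which satisfies the assumption of the theorem and has no extremal contraction of fiber type. Assume that $m=\dim Z>0$. It remains to show that $m$ is even and $Z$ is of general type.

By Lemma~\ref{lemm:small}, every extremal contraction of $Z$ is divisorial. By Proposition~\ref{prop:div} and Lemma~\ref{lemm:lift}, its image belongs to $\cC$ and again has no contraction of fiber type. The Picard number drops at each step. So after $k\geq0$ steps we reach a birational morphism $\sigma\colon Z\to W$, where $W\in\cC$ and $K_W$ is nef.

Let $H_i,E_i$ $(1\le i\le k)$ be the classes \eqref{eqn:HE} of the blocks which have been blown down, and let $z_j$ run over the members of the remaining blocks. By \eqref{eqn:vol}, there is a constant $\kappa'\neq0$ with
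\begin{equation}\label{eqn:volZ}
\int_Z\Big(\sum_jc_jz_j+\sum_i(b_iH_i+e_iE_i)\Big)^m=\kappa'\prod_jc_j\prod_i(b_i^2-e_i^2).
\end{equation}
Take an ample class $L$ on $W$ and write
\[
L=\sum_jc_jz_j+\sum_ib_iH_i,\qquad K_W=\sum_jk_jz_j+\sum_ia_iH_i.
\]
The class $K_W+tL$ is ample for all $t>0$, so none of its coordinates vanishes. Hence $k_j/c_j\geq0$ for all $j$. Each $a_i$ is odd, by the description of $w_2(W)$ in the proof of Proposition~\ref{prop:fib}. Since $K_Z=\sigma^*K_W+\sum_iE_i$, we obtain from \eqref{eqn:volZ}
\begin{equation}\label{eqn:K}
\frac{K_Z^m}{L^m}=\prod_j\frac{k_j}{c_j}\prod_i\frac{a_i^2-1}{b_i^2}\geq0,
\qquad
\frac{K_W^m}{L^m}=\prod_j\frac{k_j}{c_j}\prod_i\frac{a_i^2}{b_i^2}.
\end{equation}

On the other hand, the cohomology of $Z$ is generated by classes of type $(1,1)$, so $\chi(\cO_Z)=1$. As $p(Z)=1$, the Todd class of $Z$ is $e^{c_1(Z)/2}$. The Riemann--Roch theorem then gives
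\[
(-K_Z)^m=2^m\,m!>0.
\]
Comparing with \eqref{eqn:K}, we see that $m$ is even and that all $k_j$ are nonzero. Then $K_W^m>0$. So $K_W$ is nef and big, and $Z$ is of general type.
\end{proof}

\section{Deformations and an example}\label{sect:def}

\begin{corollary}\label{coro:def}
Let $B$ be a $\Q$-trivial or $\Z/2$-trivial Bott manifold.
\begin{enumerate}
\item A compact K\"ahler manifold homeomorphic to $B$ is rationally connected if and only if it is a $\CP^1$-tower over a point. In that case it is rational.
\item If $B$ is a fiber of a smooth proper family of K\"ahler manifolds over a connected base, then every fiber is a $\CP^1$-tower over a point.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $X$ is rationally connected, then so is the base $Z$ in Theorem~\ref{theo:Q} or~\ref{theo:Z2}. A manifold of positive dimension which is of general type, or has nef canonical class, is not uniruled. Hence $Z$ is a point. Conversely, a $\CP^1$-tower over a point is rational.

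(2) All fibers are diffeomorphic to $B$. By Lemma~\ref{lemm:hodge} they are projective with $H^2(\cO)=0$. So ample line bundles extend to nearby fibers, and the family is projective locally on the base. Rational connectedness is invariant in smooth projective families \cite{KMM}, and (1) applies.
\end{proof}

In Theorem~\ref{theo:Z2}, $X$ need not be homotopy equivalent to a Bott manifold, even when it is rational. The following example uses the invariant of Atiyah and Rees \cite{AR}. Kuroki and Suh \cite{KS} used the same invariant for $\CP^1$-bundles over $\CP^3$.

\begin{example}
Let $Y=(\CP^1)^3$. Let $\mathcal E$ be the pullback, under a map $Y\to S^6$ of degree one, of the generator of $\pi_6(BSU(2))\cong\Z/2$. Its Chern classes vanish. The generator remains nonzero in $\pi_6(BSp)$, and the top cell of $Y$ splits off stably. So $\mathcal E$ is a nontrivial quaternionic line bundle, and it has no nowhere vanishing section.

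By \cite{BP}, a topological vector bundle with algebraic Chern classes on a smooth projective threefold has an algebraic structure. Choose one on $\mathcal E$, and let $X$ be its projectivization. Then $X$ is a rational fourfold with $H^*(X)=H^*(Y)[x]/(x^2)$, where $x$ is the first Chern class of the tautological line bundle. Thus $X$ has the cohomology ring of $(\CP^1)^4$, and $p(X)=1$.

Suppose that $X$ is homotopy equivalent to a Bott manifold. By \cite{CM}, that manifold is diffeomorphic to $(\CP^1)^4$. Every primitive square zero class in $H^2((\CP^1)^4)$ is pulled back from a generator of $H^2(\CP^1)$. So the same holds for $x$, by a map $X\to\CP^1$ which has degree $\pm1$ on the fibers of $X\to Y$.

The circle bundle of $x$ is the sphere bundle $S(\mathcal E)$. So this map is covered by a map $S(\mathcal E)\to S^3$ which is a homotopy equivalence on each fiber of $S(\mathcal E)\to Y$. By Dold's theorem $S(\mathcal E)$ is fiber homotopy trivial. It therefore has a section, which is a contradiction.
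\end{example}

\medskip\noindent
\textbf{Concluding remark.}
We do not know whether Corollary~\ref{coro:def} holds for every Bott manifold. Lemma~\ref{lemm:fiber} applies in general, so the first extremal contraction is always a conic bundle or a smooth blow-down. The difficulty begins after a blow-down. For instance, the projectivization of $\cO\oplus\cO(2)$ over $\CP^2$ becomes a Bott manifold when one fiber is blown up, and it has an extremal contraction onto the singular weighted projective space $P(1,1,1,2)$. The minimal model program can thus leave the category of smooth varieties, where (M2)--(M5) are no longer available in the form used here. Lemma~\ref{lemm:small} and Proposition~\ref{prop:div} show that this never happens in the $\Q$-trivial case.

\end{document}
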